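\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remk}{Remark}
\newtheorem{exam}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\img}{\mathbf{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Det}{Det}

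\title[Real Nullstellens\"atze for Determinants]{Real Nullstellens\"atze for Determinants of Noncommutative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $h$ be square matrices of noncommutative polynomials. We determine when $\det f(X)=0$ implies $\det h(X)=0$ for all tuples $X$ of hermitian matrices. Unless $\det h$ vanishes identically, this happens exactly when $f$ becomes invertible after one adjoins to the free $*$-algebra the inverse of $h$ and then, repeatedly, the inverses of the elements $1+s$, where $s$ is a sum of hermitian squares. Earlier Nullstellens\"atze of this kind required $f$ to be analytic, or hermitian of nonconstant signature. We also find all irreducible $f$ for which no sums of squares are needed, describe the hermitian matrices of constant signature, and prove an analogue of Artin's theorem for nonnegative determinants.
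\end{abstract}

\maketitle

\section{Introduction}

The real Nullstellensatz of Krivine, Dubois and Risler says that a real polynomial $h$ vanishes at all real zeros of $f$ if and only if $f$ divides $h^{2k}+s$ for some $k$ and some sum of squares $s$, see \cite{bcr}. Equivalently, $f$ becomes a unit when we invert first $h$ and then all elements $1+s$. Finding counterparts of this theorem for the free $*$-algebra, whose points are tuples $X$ of hermitian matrices of all sizes, is one of the basic tasks of noncommutative real algebraic geometry (see \cite{v2} for a survey).

A noncommutative polynomial has several kinds of zeros. For \emph{directional zeros}, that is, pairs $(X,v)$ with $f(X)v=0$, the real Nullstellensatz is due to Cimpri\v c, Helton, McCullough and Nelson \cite{chmn}. This paper deals with \emph{determinantal zeros}, the tuples $X$ with $\det f(X)=0$. They describe the singularities of noncommutative rational functions and the boundaries of free semialgebraic sets. For tuples of arbitrary complex matrices they are well understood \cite{kv,hkv1,hkv2}: all zeros of $f$ are zeros of $h$ if and only if each irreducible factor of $f$ is, up to a natural equivalence, a factor of $h$.

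For hermitian tuples only special cases have been settled. Helton, Klep and Vol\v ci\v c \cite{hkv2} proved a Nullstellensatz for irreducible $f$ in two situations: when $f$ is \emph{analytic}, that is, a polynomial in $z_j=x_{2j-1}+\img x_{2j}$ alone, and when $f$ is hermitian and \emph{unsignatured}, that is, $f$ takes two invertible values of the same size and of different signatures. In both cases the answer is again divisibility, and no sums of squares occur. For $h=1$, recursive tests in terms of linear pencils were given by Klep, Pascoe and Vol\v ci\v c \cite{kpv} and, relative to a free spectrahedron, in \cite{hkmv}. To our knowledge the problem has remained open for general $f$ and $h$, even when $f$ is a sum of hermitian squares. The next example shows what has to be accounted for.

\begin{exam}\label{exam_intro}
Let $f=x_1^2+\img x_2$ and $h=x_1+x_2$. If $X_1,X_2$ are hermitian and $f(X)v=0$, then $\|X_1v\|^2=\mathrm{Re}\,\langle f(X)v,v\rangle=0$. Hence $X_1v=X_2v=0$ and $h(X)v=0$. So every hermitian zero of $\det f$ is a zero of $\det h$. No divisibility relation explains this, since the implication fails already for complex scalars.
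\end{exam}

We solve the problem in full. Let $\cF$ be the free $*$-algebra and $\cD$ the free skew field. Suppose that $\det h$ does not vanish identically. Let $\cR$ be the smallest $*$-subalgebra of $\cD$ which contains $\cF$ and the entries of $h^{-1}$, and in which $1+s$ is invertible for every sum of hermitian squares $s$ of elements of $\cR$. Our results are the following.
\begin{itemize}
\item \emph{Real Nullstellensatz} (Theorem \ref{thm_nss}). Every hermitian zero of $\det f$ is a zero of $\det h$ if and only if $f$ is invertible over $\cR$. It suffices to test matrices of one explicit size. The theorem holds also for rectangular $f$ and relative to the interior of a free spectrahedron.
\item \emph{Nullstellensatz without sums of squares} (Theorem \ref{thm_real}). The irreducible $f$ for which divisibility is the whole answer are characterized by one semidefinite feasibility condition. They include both classes treated in \cite{hkv2}.
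\item \emph{Constant signature} (Theorem \ref{thm_sig}). An invertible hermitian matrix fails to be unsignatured if and only if it is congruent over $\cD$ to a diagonal matrix whose entries are sums of hermitian squares up to sign.
\item \emph{Artin's theorem for determinants} (Theorem \ref{thm_det}). A nonzero $f\in\cF$ satisfies $\det f(X)\geq 0$ for all hermitian $X$ if and only if it is a product of sums of hermitian squares and multiplicative commutators in $\cD$. There is also a certificate without denominators.
\end{itemize}
The last statement is a determinantal companion to the theorems on positive semidefinite polynomials and rational functions in \cite{he,v1,jkv}.

The paper is arranged as follows. Section \ref{sect_prelim} recalls what we need about the free skew field and linear pencils. In Section \ref{sect_loc} we introduce $\cR$ and show that an identity involving sums of squares can be turned into a left inverse over $\cR$. Section \ref{sect_ext} constructs hermitian tuples with prescribed kernel vectors at which given pencils are invertible. These two ingredients are combined in Section \ref{sect_nss}. Sections \ref{sect_real}, \ref{sect_sig} and \ref{sect_det} contain the other three theorems. Among the examples in Section \ref{sect_exam} is one which shows that, in contrast to the commutative case, the inversion of the elements $1+s$ has to be iterated. Section \ref{sect_prob} lists some questions.

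\section{Preliminaries}\label{sect_prelim}

\subsection{} Let $\cF=\dC\langle x_1,\dots,x_g\rangle$ with the involution given by $x_j^*=x_j$. Non-hermitian variables are included by passing to real and imaginary parts. We write $\dM_n$ for the set of $g$-tuples of complex $n\times n$ matrices, $\dH_n$ for the subset of hermitian tuples, and $\dH=\bigcup_n\dH_n$. A nonzero polynomial function on $\dM_n$ is nonzero on a dense open subset of $\dH_n$. For a matrix $f$ over $\cF$, not necessarily square, put
$$\cZ(f)=\{X\in\dH:\ \ker f(X)\neq 0\}.$$

The \emph{free skew field} $\cD$ consists of the rational expressions in $x_1,\dots,x_g$ which are defined at some matrix tuple, two expressions being identified if they agree wherever both are defined; see \cite{co,v1}. An element of $\cD$ is \emph{defined at} $X$ if one of its expressions is. The involution extends to $\cD$, and $r^*(X)=r(X)^*$ for hermitian $X$. We denote by $\sum\cD^2$ the set of finite sums of elements $r^*r$, $r\in\cD$. A square matrix $h$ over $\cF$ is called \emph{full} if $\det h(X)\neq0$ for some $X$, or equivalently, if $h$ is invertible over $\cD$.

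A statement holds \emph{generically} if it holds on a dense open subset of $\dH_n$ for all sufficiently large $n$. It is a standard consequence of linearization and of (P1) below that full matrices are generically invertible, and that nonzero elements of $\cD$ are generically defined and invertible. In particular, $\sum_i r_i^*r_i^{}=0$ implies that all $r_i$ vanish.

\subsection{} A \emph{pencil} is a matrix $L=A_0+A_1x_1+\dots+A_gx_g$ with complex coefficient matrices $A_j$. Unless stated otherwise pencils are square. Two pencils $K,L$ are \emph{equivalent}, $K\sim L$, if $K=CLP$ with invertible constant matrices $C,P$. If $L$ has size $e$ and $S\subseteq\dC^e$ is a subspace, we put $L[S]=\sum_{j=0}^gA_jS$.

\begin{defn}
A pencil $L$ of size $e$ is \emph{irreducible} if it is full and nonconstant, and $\dim L[S]>\dim S$ for all subspaces $S\neq 0,\dC^e$.
\end{defn}

For a full pencil the last condition says that $L$ is not equivalent to a properly block triangular pencil with square diagonal blocks. So $L^*$ is irreducible if $L$ is. We shall use three known facts.
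\begin{enumerate}
\item[(P1)] A pencil $L$ of size $e$ is full if and only if $\dim L[S]\geq\dim S$ for all $S$ (\cite{co}, \cite{fr}). In this case $\det L$ is a nonzero polynomial on $\dM_n$ for every $n\geq e$ (\cite{dm}).
\item[(P2)] For every square matrix $h$ over $\cF$ there are matrices $U_1,U_2$, which are products of elementary matrices over $\cF$ and invertible constant matrices, such that $U_1(h\oplus I)U_2$ is a pencil (Higman's linearization, see \cite{co}).
\item[(P3)] If $L$ is irreducible, then $\det L$ is an irreducible polynomial on $\dM_n$ for all large $n$. Two irreducible pencils whose determinants have the same zeros in $\dM_n$ for all $n$ are equivalent (\cite{hkv2}, Section 2, where such pencils are called indecomposable).
\end{enumerate}

If one of two full pencils is singular at $X$ and the other is not, the same is true at $X\oplus Y$ for generic $Y$. Hence inequivalent irreducible pencils have non-proportional determinants on $\dM_n$ for all large $n$.

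Let $h$ be full. The pencil in (P2) can be chosen block triangular, each diagonal block being irreducible or a nonzero scalar. We call the irreducible diagonal blocks $L_1,\dots,L_k$ the \emph{factors} of $h$. There is a constant $c\neq0$ such that
\begin{equation}\label{eq_factors}
\det h(X)=c^n\det L_1(X)\cdots\det L_k(X),\qquad X\in\dM_n,\ n\geq 1.
\end{equation}
By (P3), the function $\det h$ determines the factors up to equivalence and order. They correspond to the atomic factors of $h$ in the sense of \cite{co,hkv2}. We shall need the following version of Schur's lemma.

\begin{lemma}\label{lemma_schur}
Let $K$ and $L=A_0+\sum_jA_jx_j$ be irreducible pencils.
\begin{enumerate}
\item[\rm(i)] $\bigcap_{j\geq1}\ker A_j=0$ and $\bigcap_{j\geq1}\ker A_j^*=0$.
\item[\rm(ii)] If $KP=CL$ with constant matrices $P\neq0$ and $C$, then $P$ and $C$ are invertible. If moreover $K=L$, then $P=C$ is a scalar.
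\item[\rm(iii)] If $L\sim L^*$, then $L$ is equivalent to a hermitian pencil.
\item[\rm(iv)] If $K$ and $L$ are hermitian and equivalent, then $P^*KP=\pm L$ for an invertible constant matrix $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A nonzero vector in the first intersection spans a line $S$ with $\dim L[S]\leq1$. This forces $L$ to be of size one and constant, which is excluded. The same argument applies to $L^*$.

(ii) The matrices $P$ and $C$ have the same format, and we have $K[\im P]\subseteq\im C$ and $L[\ker P]\subseteq\ker C$. By (P1), $\rk P\leq\rk C$ and $\dim\ker P\leq\dim\ker C$. So both are equalities, and irreducibility shows that $P$ is surjective and injective. Then $C$ is invertible as well. If $K=L$, apply this to $L(P-\mu I)=(C-\mu I)L$, where $\mu$ is an eigenvalue of $P$.

(iii) Let $L^*P=CL$ with $P,C$ invertible and put $M=P^*L$. Then $M^*=EM$ with $E$ constant and invertible, so $ME^*=E^{-1}M$. By (ii), $E=\zeta^2I$ with $|\zeta|=1$, and $\zeta M$ is hermitian.

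(iv) Let $KP=CL$ with $P,C$ invertible and put $E=P^*C$. The pencil $P^*KP=EL$ is hermitian, so $LE^*=EL$. By (ii), $E$ is a real scalar. Now rescale $P$.
\end{proof}

\section{Inverting Sums of Squares}\label{sect_loc}

In Sections \ref{sect_loc}--\ref{sect_nss} we fix a full matrix $h$ over $\cF$ and a hermitian pencil $\Lambda$ of size $l$ with constant term $I$. Put
$$\cK=\{X\in\dH:\ \Lambda(X)>0,\ \det h(X)\neq0\}.$$
This set is nonempty and closed under direct sums. The case described in the introduction is $\Lambda=1$. Replacing $\Lambda$ by $1\oplus\Lambda$ if necessary, we assume that $1$ is a direct summand of $\Lambda$.

For a $*$-algebra $\cA$ with $\cF\subseteq\cA\subseteq\cD$ let $\cQ_d(\cA)$ be the set of finite sums of matrices $P^*\Lambda P$, where $P\in\cA^{l\times d}$. It contains $E^*E$ for each matrix $E$ over $\cA$ with $d$ columns, and $E^*\cQ_m(\cA)E\subseteq\cQ_d(\cA)$ for $E\in\cA^{m\times d}$.

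\begin{defn}
Let $\cR_0$ be the $*$-subalgebra of $\cD$ generated by $\cF$ and the entries of $h^{-1}$ and $\Lambda^{-1}$. Let $\cR_{k+1}$ be generated by $\cR_k$ and the elements $(1+s)^{-1}$, $s\in\cQ_1(\cR_k)$. We put $\cR=\bigcup_k\cR_k$ and $\cQ_d=\cQ_d(\cR)$.
\end{defn}

This definition makes sense, and \emph{every element of $\cR$ is defined at every $X\in\cK$}. Indeed, $h^*h$ and $\Lambda$ are positive definite at $X$, so Gaussian elimination inverts them with pivots which are invertible at $X$. This covers $\cR_0$. If the claim holds for $\cR_k$ and $s\in\cQ_1(\cR_k)$, then $I+s(X)>0$. Hence $1+s\neq0$, and the claim holds for $\cR_{k+1}$.

We pass from scalars to matrices by diagonalization, in the manner of \cite{ss}, Section 4.

\begin{lemma}\label{lemma_matrix}
If $S\in\cQ_d$, then $I+S$ is invertible over $\cR$.
\end{lemma}
\begin{proof}
The upper left entry of $I+S$ has the form $1+s$ with $s\in\cQ_1$, so it is invertible in $\cR$. Hence there is a row $u$ over $\cR$ such that
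$$\begin{pmatrix}1&u\\0&I\end{pmatrix}^*(I+S)\begin{pmatrix}1&u\\0&I\end{pmatrix}=\begin{pmatrix}1+s&0\\0&D\end{pmatrix}.$$
With $E=\binom{u}{I}$ we have $D=E^*(I+S)E=I+u^*u+E^*SE\in I+\cQ_{d-1}$. The assertion follows by induction on $d$.
\end{proof}

An identity $P^*P=GF+(GF)^*$ shows that $P$ annihilates all kernel vectors of $F$ at hermitian points. It does not make $P$ a left multiple of $F$, as one sees for $F=x_1^2$ and $P=x_1$. Nevertheless the rows of $P$ may be used freely when left invertibility is tested.

\begin{prop}\label{prop_descent}
Let $\Gamma=\Lambda\oplus\dots\oplus\Lambda$, and let $F,G,P$ be matrices over $\cR$ such that
\begin{equation}\label{eq_sos}
P^*\Gamma P=GF+(GF)^*.
\end{equation}
If $\binom{P}{F}$ has a left inverse over $\cR$, then so has $F$.
\end{prop}
\begin{proof}
Let $d$ be the number of columns of $F$ and write $aP+bF=I$. The matrix $a\Gamma^{-1}a^*=(\Gamma^{-1}a^*)^*\Gamma(\Gamma^{-1}a^*)$ lies in $\cQ_d$. By Lemma \ref{lemma_matrix}, $c=(I+a\Gamma^{-1}a^*)^{-1}$ has entries in $\cR$. Note that $ca\Gamma^{-1}a^*c=c-c^2$. Put $E=P-\Gamma^{-1}a^*c$ and $T_0=(cb+G)F$. From $cbF=c-caP$ and (\ref{eq_sos}) we get
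$$T_0+T_0^*=2c-caP-P^*a^*c+P^*\Gamma P=c+c^2+E^*\Gamma E.$$
Therefore $T=c^{-1}T_0c^{-1}$ satisfies
$$T+T^*=c^{-1}+I+(Ec^{-1})^*\Gamma(Ec^{-1})\in 2I+\cQ_d.$$
It follows that
$$T^*T=(T-I)^*(T-I)+T+T^*-I\in I+\cQ_d.$$
By Lemma \ref{lemma_matrix}, $T$ is left invertible over $\cR$. Hence so is $T_0=cTc$, and so is $F$.
\end{proof}

\section{Construction of Hermitian Tuples}\label{sect_ext}

\subsection{} Fix $d,\delta\geq1$. Let $\cP_k$ be the space of rows in $\cF^{1\times d}$ of degree at most $k$. We identify $\cP_k^m$ with the space of $m\times d$ matrices whose rows lie in $\cP_k$. For a subspace $N\subseteq\cP_\delta$ let $\cJ(N)$ be the real vector space of finite sums of matrices $q^*p+p^*q$, where $p\in N$ and $q\in\cP_{\delta-1}$.

\begin{defn}
A subspace $N\subseteq\cP_\delta$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $N$ does not contain $\cP_0$,
\item[(b)] $x_jp\in N$ for all $p\in N\cap\cP_{\delta-1}$ and all $j$,
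\item[(c)] if $P_1,\dots,P_k\in\cP_{\delta-1}^l$ and $\sum_iP_i^*\Lambda P_i^{}\in\cJ(N)$, then all rows of all $P_i$ lie in $N$.
\end{enumerate}
\end{defn}

The next proposition is a truncated GNS construction of the type used in \cite{chmn,kpv,hkmv}.

\begin{prop}\label{prop_gns}
Let $N$ be admissible. There exist finite-dimensional Hilbert spaces $V\neq0$ and $W$, a tuple $X^0$ of hermitian operators on $V\oplus W$ and a linear map $\iota:\cP_\delta\to V\oplus W$ such that
\begin{enumerate}
\item[\rm(i)] $\ker\iota=N$ and $\iota(\cP_{\delta-1})=V$,
\item[\rm(ii)] $X_j^0\iota(p)=\iota(x_jp)$ for $p\in\cP_{\delta-1}$,
\item[\rm(iii)] $\Lambda(X^0)>0$, and the compressions of the $X^0_j$ to $W$ are zero.
\end{enumerate}
The dimension of $W$ can be any integer $\geq g\dim V$.
\end{prop}
\begin{proof}
Let $\cP'$ be a complement of $N\cap\cP_{\delta-1}$ in $\cP_{\delta-1}$. It is nonzero by (a). Consider the matrices $P^*\Lambda P$, where $P$ runs through the unit sphere of $(\cP')^l$ for some norm. Their convex hull is a compact subset of the space of hermitian $d\times d$ matrices over $\cF$ of degree at most $2\delta-1$. By (c) it does not meet $\cJ(N)$. Hence there is a real linear functional $\lambda$ which is positive on this set and vanishes on $\cJ(N)$. We extend $\lambda$ complex linearly to all matrices of degree at most $2\delta-1$, so that $\lambda(M^*)=\overline{\lambda(M)}$.

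For $p\in N$ and $q\in\cP_{\delta-1}$ we have $\lambda(q^*p)=0$, because $q$ may be replaced by $\img q$. We also have $\lambda(q^*p)=0$ for $q\in N\cap\cP_{\delta-1}$ and $p\in\cP_\delta$. To see this, write $p=p_0+\sum_jx_jp_j$ with $p_j\in\cP_{\delta-1}$. Then $q^*p=q^*p_0+\sum_j(x_jq)^*p_j$, and $x_jq\in N$ by (b).

Let $V_1=\cP_\delta/N$ and let $V\subseteq V_1$ be the image of $\cP_{\delta-1}$. By the preceding paragraph, $\langle[p],[q]\rangle=\lambda(q^*p)$ is a well-defined sesquilinear form on $V_1\times V$. It is a scalar product on $V$, since $1$ is a direct summand of $\Lambda$. Thus $V_1=V\oplus W_1$, where $W_1=\{u\in V_1:\langle u,V\rangle=0\}$.

By (b), $[p]\mapsto[x_jp]$ is a well-defined map $V\to V_1$. Denote its components by $B_j:V\to V$ and $C_j:V\to W_1$. The ranges of the $C_j$ span $W_1$, so $\dim W_1\leq g\dim V$. Since $\langle B_j[p],[q]\rangle=\lambda(q^*x_jp)$, the operators $B_j$ are hermitian. For nonzero $P\in(\cP')^l$ we have $\langle\Lambda(B)[P],[P]\rangle=\lambda(P^*\Lambda P)>0$, so $\Lambda(B)>0$.

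Embed $W_1$ into a Hilbert space $W$ of the desired dimension. For $\eps>0$ put
$$X_j^0=\begin{pmatrix}B_j&\eps C_j^*\\ \eps C_j&0\end{pmatrix},\qquad \iota(p)=(I_V\oplus\eps I_{W_1})[p].$$
Then (i) and (ii) hold. As $\eps\to0$, $\Lambda(X^0)$ tends to $\Lambda(B)\oplus I$. So (iii) holds for small $\eps$.
\end{proof}

Applying $\iota$ row by row, we associate with $P\in\cP_\delta^m$ a vector $\iota(P)\in\dC^m\otimes(V\oplus W)$. Put $\bv=\iota(I_d)\in\dC^d\otimes V$. This vector is nonzero by (a). For a pencil $K$ of size $e$, property (ii) gives
\begin{equation}\label{eq_KP}
K(X^0)\iota(P)=\iota(KP),\qquad P\in\cP_{\delta-1}^e.
\end{equation}
Let $r\geq 1$ and let $Y$ be a tuple of hermitian operators on $W\otimes\dC^r$. We define a hermitian tuple on $(V\oplus W)\otimes\dC^r$ by
\begin{equation}\label{eq_XY}
X^Y_j=X_j^0\otimes I_r+(0\oplus Y_j).
\end{equation}
It agrees with $X^0\otimes I_r$ on $V\otimes\dC^r$. Induction on the length of words therefore yields
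\begin{equation}\label{eq_kernel}
p(X^Y)(\bv\otimes\xi)=\iota(p)\otimes\xi,\qquad p\in\cP_\delta,\ \xi\in\dC^r.
\end{equation}
In particular, $X^Y\in\cZ(f)$ for every $Y$ and every matrix $f$ with rows in $N$.

\subsection{} We now use the freedom in $Y$ to make other pencils invertible. The following proposition is a variant of Vol\v ci\v c's extension theorem for invertible evaluations of pencils \cite{v1}. For irreducible pencils there is a short proof, which also gives the form we need in Section \ref{sect_real}.

\begin{prop}\label{prop_ext}
Let $L=A_0+\sum_jA_jx_j$ be an irreducible pencil of size $e$, and let $V,W$ be finite-dimensional Hilbert spaces with $\dim W\geq e\dim V$. Let $M$ be an operator on $\dC^e\otimes(V\oplus W)$ whose compression to $\dC^e\otimes W$ is $A_0\otimes I$. Suppose that $M$ and $M^*$ are injective on $\dC^e\otimes V$. Then for each $r\geq e\dim(V\oplus W)$ the operator
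$$M\otimes I_r+\sum_{j=1}^gA_j\otimes(0\oplus Y_j)$$
is invertible for a dense open set of hermitian tuples $Y$ on $W\otimes\dC^r$.
\end{prop}
\begin{proof}
Let $E_{ab}$ be the matrix units for an orthonormal basis of $W$, extended by zero on $V$. Consider the pencil $\mathbf{L}=M+\sum_{j,a,b}(A_j\otimes E_{ab})y_{jab}$ in new variables $y_{jab}$. Its values at $r\times r$ matrices are the operators in the statement, with arbitrary $Y$. By (P1) it suffices to prove that $\dim U'\geq\dim U$ for each subspace $U$, where $U'=\mathbf{L}[U]$.

Let $S\subseteq\dC^e$ be the smallest subspace such that $U\subseteq(\dC^e\otimes V)\oplus(S\otimes W)$, and put $S'=\sum_{j\geq1}A_jS$. Then
$$U'=MU+S'\otimes W.$$
If $S=0$, then $M$ is injective on $U$ and we are done. If $S'=\dC^e$, then $(U')^\perp\subseteq\dC^e\otimes V$. So $M^*$ maps $(U')^\perp$ injectively into $U^\perp$, and we are done again.

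Suppose now that $S\neq0$ and $S'\neq\dC^e$. Put $S_0=\{s\in S:A_0s\in S'\}$. We claim that $\dim S'>\dim S_0$. If $S_0=0$, this holds because $S'\neq0$ by Lemma \ref{lemma_schur}(i). Otherwise it follows from irreducibility, since $L[S_0]\subseteq S'\neq\dC^e$.

The space $U_1=U\cap(\dC^e\otimes W)$ is contained in $S\otimes W$ and has codimension at most $e\dim V$ in $U$. Let $\pi$ be the natural projection of $\dC^e\otimes(V\oplus W)$ onto $(\dC^e/S')\otimes W$. On $U_1$ we have $\pi M=\pi(A_0\otimes I)$, so the kernel of $\pi M$ on $U_1$ lies in $S_0\otimes W$. Consequently,
\begin{align*}
\dim U'&\geq\dim(S'\otimes W)+\dim\pi MU_1\\
&\geq(\dim S'-\dim S_0)\dim W+\dim U-e\dim V\geq\dim U.\qedhere
\end{align*}
\end{proof}

\section{The Real Nullstellensatz}\label{sect_nss}

Let $f\in\cF^{m\times d}$ have degree at most $\delta$, where $\delta\geq1$.

\begin{lemma}\label{lemma_max}
Suppose that $f$ has no left inverse over $\cR$. Then there is an admissible subspace $N\subseteq\cP_\delta$ which contains the rows of $f$ and satisfies $\cR N\cap\cP_\delta=N$.
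\end{lemma}
\begin{proof}
Here $\cR N$ is the left submodule of $\cR^{1\times d}$ generated by $N$. Among the subspaces $N\subseteq\cP_\delta$ which contain the rows of $f$ and satisfy $\cR N\neq\cR^{1\times d}$, choose one of maximal dimension. Then (a) is clear. Maximality gives $\cR N\cap\cP_\delta=N$, and hence (b).

Let $F$ be a matrix whose rows span $N$. The hypothesis of (c) is an identity of the form (\ref{eq_sos}), where $P$ is obtained by stacking the $P_i$. If some row of $P$ were not in $N$, then $\binom PF$ would be left invertible over $\cR$ by maximality. By Proposition \ref{prop_descent} so would be $F$, which contradicts $\cR N\neq\cR^{1\times d}$.
\end{proof}

Put $\nu=\dim\cP_{\delta-1}=d(1+g+\dots+g^{\delta-1})$. Let $e\geq g$ be an upper bound for the sizes of the factors of $h$, and put $n_0=e(e+1)^2\nu^2$. We can now prove the main result.

\begin{thm}\label{thm_nss}
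The following are equivalent:
\begin{enumerate}
\item[\rm(i)] if $X\in\dH$, $\Lambda(X)>0$ and $\ker f(X)\neq0$, then $\det h(X)=0$,
\item[\rm(ii)] the implication in {\rm(i)} holds for all $X\in\dH_{n_0}$,
\item[\rm(iii)] $af=I_d$ for some matrix $a$ over $\cR$.
\end{enumerate}
In particular, for $\Lambda=1$ and square $f$ we have $\cZ(f)\subseteq\cZ(h)$ if and only if $f$ is invertible over $\cR$.
\end{thm}
\begin{proof}
Evaluating $af=I_d$ at the points of $\cK$ shows that (iii) implies (i). Clearly (i) implies (ii).

Suppose that (iii) fails. Take $N$ as in Lemma \ref{lemma_max} and apply Proposition \ref{prop_gns}. Since $\dim V\leq\nu$, we can arrange that $\dim(V\oplus W)=(e+1)\nu$. Then $\dim W\geq e\dim V$. Put $r=e(e+1)\nu$, so that the tuples (\ref{eq_XY}) have size $n_0$.

Let $L$ be a factor of $h$. Then $L^{-1}$ is a diagonal block of the block triangular matrix $U_2^{-1}(h^{-1}\oplus I)U_1^{-1}$. Hence $L$ and $L^*$ are invertible over $\cR$. Let $K$ be one of these two pencils, and let $P$ be a matrix with rows in $\cP_{\delta-1}$ such that $K(X^0)\iota(P)=0$. By (\ref{eq_KP}), the rows of $KP$ lie in $N$. So the rows of $P=K^{-1}(KP)$ lie in $\cR N\cap\cP_\delta=N$, that is, $\iota(P)=0$. Thus Proposition \ref{prop_ext} applies to $M=L(X^0)$, and $L(X^Y)$ is invertible for a dense open set of $Y$.

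There are finitely many factors, and $\Lambda(X^Y)>0$ for small $Y$. By (\ref{eq_factors}) we therefore find $Y$ such that $X^Y\in\cK$. On the other hand $X^Y\in\cZ(f)$ by (\ref{eq_kernel}). So (ii) fails.

Finally, a left inverse of a square matrix over the skew field $\cD$ is an inverse.
\end{proof}

\begin{cor}\label{cor_system}
Let $f_1,\dots,f_k$ be square matrices over $\cF$. The system
$$\det f_1(X)=\dots=\det f_k(X)=0,\qquad\det h(X)\neq0,\qquad\Lambda(X)>0$$
has no hermitian solution of any size if and only if some $f_i$ is invertible over $\cR$. For coefficients in $\mathbb{Q}(\img)$ its solvability is decidable.
\end{cor}
\begin{proof}
By taking direct sums we see that the system is solvable if and only if each $\cZ(f_i)$ meets $\cK$. Now apply Theorem \ref{thm_nss}. Its condition (ii) is decidable by Tarski's theorem.
\end{proof}

In commutative real algebra, the rational functions without real poles are the fractions $p/(1+s)$. The free analogue reads as follows.

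\begin{cor}
An element of $\cD$ is defined at all points of $\cK$ if and only if it belongs to $\cR$. In particular, the rational functions defined at all hermitian tuples form the smallest $*$-subalgebra of $\cD$ which contains $\cF$ and in which all elements $1+\sum_ir_i^*r_i^{}$ are invertible.
\end{cor}
\begin{proof}
One direction was noted in Section \ref{sect_loc}. Let $q\in\cD$ be defined on $\cK$. By \cite{v1}, Section 2, there is a single expression for $q$ which is defined at all hermitian tuples at which $q$ is defined. By linearization \cite{hms} we can write $q=uL^{-1}v$, where $u,v$ are constant and $L$ is a pencil which is invertible on the domain of this expression. Theorem \ref{thm_nss} shows that $L^{-1}$ has entries in $\cR$.
\end{proof}

\section{Nullstellensatz without Sums of Squares: Real Pencils}\label{sect_real}

From now on $\Lambda=1$. If $f$ is full, then $\cZ(f)$ is the union of the sets $\cZ(L)$, where $L$ runs through the factors of $f$. Since $\cZ(L)=\cZ(L^*)$, we have $\cZ(L)\subseteq\cZ(h)$ whenever $L$ or $L^*$ is equivalent to a factor of $h$. In this section we determine the pencils $L$ for which there is no other reason for such an inclusion.

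\begin{defn}
An irreducible pencil $L$ is \emph{real} if there is no constant matrix $Q$ such that $QL+(QL)^*$ is a nonzero constant positive semidefinite matrix.
\end{defn}

Let $L$ be a real pencil of size $e$. Take $d=e$ and $\delta=1$, and let $N$ be the span of the rows of $L$. By Lemma \ref{lemma_schur}(i) we have $N\cap\cP_0=0$. The space $\cJ(N)$ consists of the matrices $QL+(QL)^*$. Hence $N$ is admissible, and we may use the objects constructed in Section \ref{sect_ext}. The components $v_1,\dots,v_e$ of $\bv$ form a basis of $V$.

\begin{prop}\label{prop_jump}
Let $L$ be real, and let $K_1,\dots,K_k$ be irreducible pencils which are equivalent neither to $L$ nor to $L^*$.
\begin{enumerate}
\item[\rm(i)] There is $X\in\cZ(L)$ such that all $K_i(X)$ are invertible.
\item[\rm(ii)] If $L=L^*$, there are $X_+,X_-\in\dH_n$, with $n$ arbitrarily large, such that $L$ and all $K_i$ are invertible at $X_\pm$, the numbers of negative eigenvalues of $L(X_+)$ and $L(X_-)$ differ by an odd number, and all $K_i$ are invertible on the segment joining $X_+$ and $X_-$.
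\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $K$ be an irreducible pencil and $P$ a constant matrix. By (\ref{eq_KP}), the equation $K(X^0)\iota(P)=0$ means that $KP=CL$ for a constant matrix $C$. If $K\not\sim L$, then $P=0$ by Lemma \ref{lemma_schur}(ii). This applies to $K_i$ and to $K_i^*$. Choose $\dim W$ and then $r$ large enough for Proposition \ref{prop_ext}. Then all $K_i(X^Y)$ are invertible for a dense open set of $Y$, while $X^Y\in\cZ(L)$ by (\ref{eq_kernel}).

(ii) We take $r$ large and odd. By the same argument and Lemma \ref{lemma_schur}(ii), the kernel of $L(X^0)$ on $\dC^e\otimes V$ is $\dC\bv$. The hermitian operator $M=L(X^0)+\bv\bv^*$ is injective on $\dC^e\otimes V$. Indeed, $Mu=0$ gives $0=\langle Mu,\bv\rangle=\langle u,\bv\rangle\|\bv\|^2$. So $u\perp\bv$ and $L(X^0)u=0$, whence $u=0$.

By Proposition \ref{prop_ext} we can choose $X=X^Y$ as in (i) such that $L(X)+\bv\bv^*\otimes I_r$ is invertible too. Then $\dim\ker L(X)\leq r$, and (\ref{eq_kernel}) yields
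$$\ker L(X)=\bv\otimes\dC^r.$$
Write $L=A_0+\sum_jA_jx_j$. Define hermitian operators $H_j$ on $V$ by $\langle H_jv_b,v_a\rangle=\overline{(A_j)_{ab}}$ and extend them by zero on $W$. Then
$$\Big\langle\sum_{j\geq1}(A_j\otimes H_j)\bv,\bv\Big\rangle=\sum_{j\geq 1}\sum_{a,b}|(A_j)_{ab}|^2>0.$$
So the derivative of $t\mapsto L(X+tH\otimes I_r)$ is positive definite on $\ker L(X)$. Hence exactly $r$ eigenvalues change sign at $t=0$, all in the same direction. Take $X_\pm=X\pm tH\otimes I_r$ with small $t>0$.
\end{proof}

\begin{thm}\label{thm_real}
For an irreducible pencil $L$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $L$ is real,
\item[\rm(ii)] whenever $h$ is full and $\cZ(L)\subseteq\cZ(h)$, some factor of $h$ is equivalent to $L$ or to $L^*$.
\end{enumerate}
\end{thm}
\begin{proof}
That (i) implies (ii) follows from Proposition \ref{prop_jump}(i) and (\ref{eq_factors}).

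Suppose that $QL+(QL)^*=R$ is constant, nonzero and positive semidefinite. Let $w$ be a nonzero row of $R$. If $X\in\dH$ and $L(X)v=0$, then $\langle(R\otimes I)v,v\rangle=0$, so $(w\otimes I)v=0$.

The row $wL^{-1}$ is not constant, by Lemma \ref{lemma_schur}(i). Choose a constant column $u$ such that $q=wL^{-1}u\notin\dC$. Choose $X\in\dH$ such that $L(X)$ and $q(X)$ are invertible, and let $\mu$ be an eigenvalue of $q(X)$. Put $h=L-\mu^{-1}uw$. By the preceding paragraph, $\cZ(L)\subseteq\cZ(h)$.

Wherever $L$ is invertible we have $\det h=\det L\cdot\det(1-\mu^{-1}q)$. Since $q\neq\mu$, the pencil $h$ is full. It is singular at $X$, while $L$ and $L^*$ are not. So $h$ is equivalent to neither of them. Since $h$ has the same size as $L$, no factor of $h$ is equivalent to $L$ or $L^*$. Thus (ii) fails.
\end{proof}

\begin{remk}
An irreducible analytic pencil $L=A_0+\sum_jA_jz_j$ is real. Indeed, if $QL+(QL)^*$ is constant, then $QA_j=0$ for all $j\geq1$, so $Q=0$. A hermitian irreducible pencil is real if and only if it is unsignatured, by Proposition \ref{prop_jump}(ii) together with Proposition \ref{prop_normal} and Theorem \ref{thm_sig} below. Thus Theorem \ref{thm_real} contains the analytic and the hermitian Nullstellensatz of \cite{hkv2}.
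\end{remk}

\section{Hermitian Matrices of Constant Signature}\label{sect_sig}

\subsection{} We first find the hermitian irreducible pencils which are not real. The argument comes from the inertia theory of the Lyapunov equation \cite{os}.

\begin{prop}\label{prop_normal}
Let $L$ be a hermitian irreducible pencil which is not real. Then there is an invertible constant matrix $P$ such that
\begin{equation}\label{eq_normal}
P^*LP=\begin{pmatrix}C_+&B\\B^*&-C_-\end{pmatrix},
\end{equation}
where $C_+,C_-$ are constant positive semidefinite matrices and $B$ is a rectangular pencil.
\end{prop}
\begin{proof}
Let $QL+LQ^*=R$ be constant, nonzero and positive semidefinite, and let $e$ be the size of $L$. Suppose that $Q^*$ has an eigenvalue $\mu$ with $\mathrm{Re}\,\mu=0$, and let $S$ be its eigenspace. For $v\in S$ we have $v^*Rv=(\overline\mu+\mu)v^*Lv=0$. So $Rv=0$, that is, $(Q-\overline\mu)Lv=0$. Hence $L[S]$ lies in $\ker(Q-\overline\mu)$, which has the same dimension as $S$. By irreducibility $S=\dC^e$. Then $R=0$, a contradiction.

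Thus $\dC^e=S_+\oplus S_-$, where $S_+$ and $S_-$ are the spectral subspaces of $Q^*$ for the open right and left half-planes. Let $T$ be the restriction of $Q^*$ to $S_+$, and let $L_+,R_+$ be the compressions of $L,R$ to $S_+$. Then $T^*L_++L_+T=R_+$. The map $Z\mapsto T^*Z+ZT$ is bijective, so comparing coefficients gives
$$L_+=\int_0^\infty \exp(-tT^*)R_+\exp(-tT)\,dt.$$
This matrix is constant and positive semidefinite. In the same way, the compression of $L$ to $S_-$ is constant and negative semidefinite.
\end{proof}

\subsection{} We regard an invertible hermitian matrix $h\in M_d(\cD)$ as the form $h(v,w)=v^*hw$ on the right vector space $\cD^d$, and we write $\cong$ for congruence over $\cD$. A form is \emph{hyperbolic} if it is congruent to a direct sum of copies of $J=\diag(1,-1)$. Recall that $h\oplus(-h)$ is hyperbolic, and that Witt's cancellation theorem holds over $\cD$; see \cite{sch}, Chapter 7.

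\begin{defn}
An invertible hermitian matrix $h\in M_d(\cD)$ is \emph{polarized} if $\cD^d=E_+\oplus E_-$ for subspaces $E_\pm$, not necessarily orthogonal, such that $\pm h(v,v)\in\sum\cD^2$ for all $v\in E_\pm$.
\end{defn}

The pencils (\ref{eq_normal}) are polarized. So are hyperbolic forms and direct sums of polarized forms.

\begin{lemma}\label{lemma_polar}
\begin{enumerate}
\item[\rm(i)] A polarized matrix is congruent to $\diag(\pm s_1,\dots,\pm s_d)$ with nonzero $s_i\in\sum\cD^2$.
\item[\rm(ii)] If $h\oplus J$ is polarized, then so is $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $h(v,v)=0$ for all $v\in E_+\cup E_-$, then $E_+$ and $E_-$ are totally isotropic, and $h$ is hyperbolic. Otherwise we may assume, after a change of sign, that $s=h(v,v)\neq0$ for some $v\in E_+$. For $w\in E_-$ put $w'=w-vs^{-1}h(v,w)\in v^\perp$. Since $s^{-1}=s^{-1}ss^{-1}\in\sum\cD^2$, we have
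$$-h(w',w')=-h(w,w)+h(v,w)^*s^{-1}h(v,w)\in\textstyle\sum\cD^2.$$
The space $v^\perp$ is the direct sum of $E_+\cap v^\perp$ and $\{w':w\in E_-\}$. So the restriction of $h$ to $v^\perp$ is polarized, and we conclude by induction.

(ii) By (i), the form $k=h\oplus J$ has a decomposition in which $E_+$ and $E_-$ are orthogonal and contain no nonzero isotropic vectors. Let $v_++v_-$ be a nonzero isotropic vector of $k$, where $v_\pm\in E_\pm$. Then $k(v_+,v_+)=-k(v_-,v_-)\neq0$, so $v_+$ and $v_-$ span a hyperbolic plane. Its orthogonal complement $(E_+\cap v_+^\perp)\oplus(E_-\cap v_-^\perp)$ is polarized. By Witt cancellation it is congruent to $h$.
\end{proof}

The next lemma is the usual d\'evissage of hermitian forms (cf.\ \cite{sch}, Chapter 7), carried out for pencils.

\begin{lemma}\label{lemma_devissage}
Let $h$ be a full hermitian matrix over $\cF$. There are a hyperbolic form $J'$, an invertible constant hermitian matrix $C$ and hermitian irreducible pencils $L_1,\dots,L_k$, any two of which are equal or inequivalent, such that
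$$h\oplus J'\cong C\oplus L_1\oplus\dots\oplus L_k.$$
\end{lemma}
\begin{proof}
For a column $a$ and a row $b$, taking a Schur complement gives
$$(h_0+ab+b^*a^*)\oplus J\cong\begin{pmatrix}h_0&a&b^*\\a^*&0&-1\\b&-1&0\end{pmatrix}.$$
We use this repeatedly to break up the monomials of highest degree. So we may assume that $h=L$ is a full hermitian pencil, say of size $e$.

Call a subspace $S\subseteq\dC^e$ tight if $\dim L[S]=\dim S$. If $S$ and $S'$ are tight, then
$$\dim L[S\cap S']\leq\dim L[S]+\dim L[S']-\dim L[S+S']\leq\dim(S\cap S'),$$
so $S\cap S'$ is tight by (P1). Let $S$ be a minimal nonzero tight subspace. If $S=\dC^e$, then $L$ is irreducible or a scalar. Otherwise put $S'=L[S]^\perp$. Then $\dim S'=e-\dim S$ and $L[S']\subseteq S^\perp$, so $S'$ is tight. By minimality, $S\cap S'=0$ or $S\subseteq S'$.

In the first case $L$ is congruent to the direct sum of its compressions to $S$ and $S'$. In the second case, with respect to a basis adapted to $S\subseteq S'$, it takes the form
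$$\begin{pmatrix}0&0&B\\0&L'&*\\B^*&*&*\end{pmatrix},$$
where $B$ and $L'$ are square and full. This matrix is congruent over $\cD$ to the direct sum of $L'$ and a hyperbolic form.

By induction we obtain a decomposition into a constant matrix and hermitian irreducible pencils. By Lemma \ref{lemma_schur}(iv) we may assume that equivalent summands agree up to sign. Finally we absorb the hyperbolic forms $L_i\oplus(-L_i)$ into $C$.
\end{proof}

We write $\sig$ for the number of positive eigenvalues minus the number of negative eigenvalues.

\begin{thm}\label{thm_sig}
For a full hermitian matrix $h\in M_d(\cF)$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] for each $n$, the function $\sig h(X)$ is constant on $\dH_n\setminus\cZ(h)$,
\item[\rm(ii)] $h$ is polarized,
\item[\rm(iii)] $U^*hU=\diag(\pm s_1,\dots,\pm s_d)$ for some $U\in GL_d(\cD)$ and $s_i\in\sum\cD^2$.
\end{enumerate}
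\end{thm}
\begin{proof}
Assume (i) and decompose $h$ as in Lemma \ref{lemma_devissage}. The congruence can be evaluated generically, and the signature of an invertible matrix is locally constant. So for large $n$ the sum $\sum_i\sig L_i(X)$ is constant on the set of $X\in\dH_n$ at which all $L_i$ are invertible.

Suppose that some $L_i$ is real. Apply Proposition \ref{prop_jump}(ii) to this pencil and to the summands different from it. Between $X_+$ and $X_-$ the signature of $L_i$ changes, and the signatures of the summands different from $L_i$ do not. This is a contradiction. Hence all $L_i$ are polarized by Proposition \ref{prop_normal}, and (ii) follows from Lemma \ref{lemma_polar}(ii).

By Lemma \ref{lemma_polar}(i), (ii) implies (iii). If (iii) holds, there is an integer $\sigma$ such that $\sig h(X)=\sigma n$ generically. By local constancy this holds on $\dH_n\setminus\cZ(h)$ for large $n$. Passing from $X$ to $X\oplus\dots\oplus X$ gives it for all $n$.
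\end{proof}

\section{Artin's Theorem for Determinants}\label{sect_det}

Let $C_+,C_-$ be constant positive semidefinite matrices and let $B$ be a rectangular pencil. A pencil of the form
\begin{equation}\label{eq_T}
T=\begin{pmatrix}C_+&B\\-B^*&C_-\end{pmatrix}
\end{equation}
has a nonnegative determinant at every hermitian tuple. For invertible $C_+$ this is seen from the Schur complement $C_-+B^*C_+^{-1}B$, and the general case follows by continuity. Up to a simultaneous permutation of rows and columns, a direct sum of such pencils is again of the form (\ref{eq_T}).

We also use the Dieudonn\'e determinant $\Det:GL_d(\cD)\to\cD^\times/[\cD^\times,\cD^\times]$. Each $U\in GL_d(\cD)$ is a product of elementary matrices and a matrix $\diag(u,1,\dots,1)$, and then $\Det U$ is the class $[u]$. It follows that $\Det U^*=[u^*]$. It also follows that
\begin{equation}\label{eq_dieu}
\det U(X)=\det u'(X)\quad\mbox{generically, for every representative $u'$ of $\Det U$.}
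\end{equation}
By Lemma \ref{lemma_polar}(i), the Dieudonn\'e determinant of a polarized matrix is represented, up to sign, by a product of elements of $\sum\cD^2$.

\begin{thm}\label{thm_det}
For a full matrix $f$ over $\cF$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\det f(X)\geq0$ for all $X\in\dH$,
\item[\rm(ii)] there is a pencil $T$ of the form {\rm(\ref{eq_T})} such that $\det f(X)=\det T(X)$ for all $X$,
\item[\rm(iii)] $\Det f=[s_1\cdots s_k]$ for some $s_1,\dots,s_k\in\sum\cD^2$.
\end{enumerate}
For $0\neq f\in\cF$, condition {\rm(iii)} says that $f$ is a product of sums of hermitian squares and multiplicative commutators in $\cD$.
\end{thm}
\begin{proof}
We have seen that (ii) implies (i). Assume (iii). By (\ref{eq_dieu}) and continuity, $\det f\geq0$ on $\dH_n$ for large $n$. For arbitrary $X$ we apply this to $X\oplus Y$, where $Y$ has large size and $\det f(Y)>0$. This proves (i).

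Now assume (i). Then $\det f=\det f^*$ on $\dH_n$, and hence on $\dM_n$. The factors of $f^*$ are the adjoints of the factors of $f$. By the uniqueness of factors, $L$ and $L^*$ therefore occur in $f$ with the same multiplicity, for every irreducible $L$. Using Lemma \ref{lemma_schur}(iii), we can list the factors of $f$ up to equivalence as
$$L_1,L_1^*,\dots,L_a,L_a^*,K_1,\dots,K_b,$$
where the $K_j$ are hermitian and pairwise inequivalent. By (\ref{eq_factors}),
$$\det f(X)=c^n\prod_i|\det L_i(X)|^2\prod_j\det K_j(X),\qquad X\in\dH_n.$$
Suppose that some $K_j$ is real. By Proposition \ref{prop_jump}(ii), the second product then takes both signs on $\dH_n$ for arbitrarily large $n$. The first product is generically positive, so this contradicts (i).

Hence each $K_j$ is congruent to a pencil (\ref{eq_normal}), and so it is equivalent to a pencil (\ref{eq_T}). The pencil $L_i\oplus L_i^*$ is equivalent to (\ref{eq_T}) with $C_+=C_-=0$ and $B=L_i$. Taking the direct sum, we get $\det f(X)=c_1^n\det T(X)$ for a pencil $T$ of the form (\ref{eq_T}) and a constant $c_1\neq0$. By (i), $c_1^n>0$ for all large $n$, so $c_1>0$. Adding $c_1$ as a direct summand to $C_+$, and a zero row to $B$, we obtain (ii).

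By (P2), $\Det f$ is the product of the class of a nonzero scalar and the Dieudonn\'e determinants of the polarized matrices $L_i^*L_i$ and $K_j$. Hence $\Det f=[c_2s_1\cdots s_k]$ with $c_2\in\dC$ and $s_i\in\sum\cD^2$. From (\ref{eq_dieu}) and (i) we get $c_2^n>0$ for all large $n$. So $c_2>0$, and (iii) follows.
\end{proof}

\section{Examples}\label{sect_exam}

\subsection{A certificate for Example \ref{exam_intro}} Let $f=x_1^2+\img x_2$ and $h=x_1+x_2$. We have $x_1^2=\frac12(f+f^*)$ and $h=(1+\img x_1)x_1-\img f$. Put
$$a=h^{-1}(1+\img x_1),\qquad k=1+aa^*,\qquad T=(\tfrac12k-\img h^{-1})fk.$$
The computation in the proof of Proposition \ref{prop_descent} gives
$$T^*T=1+aa^*+(x_1k-a^*)^*(x_1k-a^*)+(T-1)^*(T-1).$$
So $f$ divides an element $1+s$, where $s$ is a sum of hermitian squares in $\cR_0$. This is the exact analogue of the commutative identity.

\subsection{A real pencil which is neither analytic nor hermitian} The polynomial $x_1x_2-\img$ has the single factor
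$$L=\begin{pmatrix}x_1&\img\\1&x_2\end{pmatrix}.$$
If $QL+(QL)^*$ is constant, then $Q$ is diagonal with imaginary entries. In this case $QL+(QL)^*$ has zero diagonal, so it is positive semidefinite only if it is zero. Thus $L$ is real. By Theorem \ref{thm_real}, a full matrix $h$ is singular at all hermitian pairs for which $\img$ is an eigenvalue of $X_1X_2$ if and only if $L$ or $L^*$ is equivalent to a factor of $h$.

\subsection{One round of inversions does not suffice}\label{subsect_nested} Let $g=3$, $h=1$ and $t=1+\img x_1$. Consider the pencil
$$L=\begin{pmatrix}1&x_2&0&0\\-x_2&0&t&0\\0&-t^*&0&x_3\\0&0&-x_3&1\end{pmatrix}.$$
Since $L+L^*=\diag(2,0,0,2)$, a kernel vector $v$ at a hermitian tuple has $v_1=v_4=0$. Then $t(X)v_3=0$ and $t(X)^*v_2=0$, so $v=0$. By Theorem \ref{thm_nss}, $L$ is invertible over $\cR$.

\begin{prop}
The pencil $L$ is not invertible over $\cR_1$.
\end{prop}
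\begin{proof}
Let $A_0,\dots,A_3$ be the coefficients of $L$. Then $A_0$ is invertible and
$$A_0^{-1}A_1=\img(E_{33}-E_{22}),\quad A_0^{-1}A_2=E_{12}-E_{31},\quad A_0^{-1}A_3=-E_{24}-E_{43}.$$
The algebra generated by these matrices contains $E_{22}$ and $E_{33}$, hence also $E_{12}$, $E_{31}$, $E_{43}$ and $E_{24}$. So it equals $M_4(\dC)$, and $L$ is irreducible.

Suppose that $L^{-1}$ has entries in $\cR_1$. Then there are sums of hermitian squares $s_1,\dots,s_k$ in $\cF$ such that $L$ is invertible at each complex tuple at which all $1+s_i$ are invertible. By (P3), $L$ is equivalent to a factor of some $1+s_i=:1+s$. By (P2), each entry of $L^{-1}$ then has the form $c+b(1+s)^{-1}a$ with $a,b,c\in\cF$. Let $q$ be the $(2,2)$ entry of $L^{-1}$. For all hermitian $X$ and all unit vectors $\xi$ we obtain
\begin{equation}\label{eq_bound}
|\langle q(X)\xi,\xi\rangle|\leq\|c(X)\xi\|+\|a(X)\xi\|\,\|b^*(X)\xi\|.
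\end{equation}

Let $m$ exceed the degrees of $a,b,c$, and let $\xi_0,\dots,\xi_m$ be the standard basis of $\dC^{m+1}$. Let $X_1$ be the adjacency matrix of the path $0,1,\dots,m$. Put $X_2=0$ and $X_3=\tau\xi_m^{}\xi_m^*$, where $\tau$ is real. For $\xi=\xi_0$ the right-hand side of (\ref{eq_bound}) does not depend on $\tau$. On the other hand, $X_2=0$ gives $q(X)=(t(X)^*)^{-1}X_3^2\,t(X)^{-1}$. So the left-hand side equals $\tau^2|\langle t(X)^{-1}\xi_0,\xi_m\rangle|^2$. The corner entry of the inverse of a tridiagonal matrix with nonzero off-diagonal entries is nonzero. Letting $\tau\to\infty$ gives a contradiction.
\end{proof}

\section{Some problems}\label{sect_prob}

By Subsection \ref{subsect_nested} we have $\cR\neq\cR_1$ in general. The proof of Theorem \ref{thm_nss} uses a number of rounds which depends on $f$.

\smallskip
\noindent{\bf Problem 1:} {\it Let $h=\Lambda=1$ and $g\geq2$. Is the chain $\cR_0\subseteq\cR_1\subseteq\cdots$ strictly increasing?}

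\medskip
The perturbation (\ref{eq_XY}) preserves the strict inequality $\Lambda(X)>0$, but it need not preserve $\Lambda(X)\geq0$.

\smallskip
\noindent{\bf Problem 2:} {\it What is the analogue of Theorem \ref{thm_nss} for the closed free spectrahedron $\{X:\Lambda(X)\geq0\}$?}

\medskip
The subgroup of $\cD^\times$ generated by the nonzero sums of hermitian squares is normal, because $usu^{-1}=(usu^*)(uu^*)^{-1}$.

\smallskip
\noindent{\bf Problem 3:} {\it Does this subgroup contain all commutators, so that they can be omitted in Theorem \ref{thm_det}?}

\end{document}
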